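\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\Li}{\mathbb{L}}
\newcommand{\Ai}{\mathbb{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\Cb}{\overline{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{xmp}{Example}

\begin{document}

\title{Testing irreducibility in $\K[[x_1,\ldots,x_n]][y]$ in quasi-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
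\maketitle

\begin{abstract}
We extend the quasi-linear irreducibility test of Poteaux and Weimann from $\K[[x]][y]$ to any fixed number $n$ of variables, in characteristic zero or large enough. For a square-free Weierstrass polynomial of degree $d$, the test takes an expected $\Ot(dN^n)$ operations and one univariate irreducibility test. Here $N$ bounds an exponent read on a resolution of the discriminant, and this exponent is the discriminant valuation divided by $d$ for irreducible polynomials in one variable. We prove a matching lower bound for $n\ge2$. We also make the original test deterministic at no extra cost.
\end{abstract}

\section{Introduction}

Deciding whether a germ of hypersurface has one or several analytic components is a basic task in the study of singularities. Throughout, $\K$ is a perfect field, $\bx=(x_1,\ldots,x_n)$, and $\m$ is the maximal ideal of $\K[[\bx]]$. We consider a square-free Weierstrass polynomial $F\in\K[[\bx]][y]$ of degree $d\ge2$, with discriminant $\Delta$ of order $\delta$. For $n=1$, in characteristic zero or greater than $d$, Poteaux and Weimann \cite[Theorem 1]{PW19} test the irreducibility of $F$ with an expected $\Ot(\delta)$ operations over $\K$ and one univariate irreducibility test. We remove the restriction $n=1$.

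For $n\ge2$, the integer $\delta$ no longer controls the problem. The polynomials $y^2-x_1^2-x_2^k$ with $k\geq 3$ are irreducible, they have $\delta=2$, and they converge to the reducible polynomial $y^2-x_1^2$. We use instead the largest normalised vanishing order $\rho$ of $F_y$ along the exceptional curves which resolve a generic plane section of $\Delta$ (Definition \ref{def:rho}). If $n=1$ and $F$ is irreducible, then $\rho=\delta/d$, so the bound of \cite{PW19} reads $\Ot(d\rho)$. Our main result is the following.

\begin{thm}\label{thm:main}
Fix $n\ge2$. Suppose that an integer $N\ge\rho$ is given and that $\K$ has characteristic zero or greater than $(10dN)^3$. A Las Vegas algorithm decides from $F\bmod\m^{9N+1}$ whether $F$ is irreducible in $\K[[\bx]][y]$. It uses an expected $\Ot(dN^n)$ operations over $\K$ and one irreducibility test in $\K[Z]$ of degree at most $d$.
\end{thm}

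This is quasi-linear in the size of the truncated input. The algorithm also gives the number of irreducible factors of $F$ over $\Kb$. The bound is optimal up to logarithmic factors:

\begin{thm}\label{thm:lower}
Let $n$ and $\K$ be as above, with $d$ even and $N\ge6$. Consider an algorithm which decides irreducibility, with error probability at most $1/3$, for all $F$ of degree $d$ with $\rho\le N$. On some such input, it reads $\Omega(dN^n)$ coefficients on average.
\end{thm}

In one variable, we keep the hypotheses and the complexity of \cite{PW19} and remove the randomisation.

\begin{thm}\label{thm:det}
If $n=1$ and $\K$ has characteristic zero or greater than $d$, the irreducibility of $F$ can be decided deterministically with $\Ot(\delta)$ operations over $\K$ and one irreducibility test in $\K[Z]$ of degree at most $d$.
\end{thm}

For $n\ge2$, no algorithm can recognise all reducible inputs without some bound such as $N$. In characteristic zero, irreducible inputs are certified in expected time $\Ot(d\rho^n)$ without any bound. For polynomials of total degree $D$ one may take $N=D^4$, which gives a randomised test of analytic irreducibility that is polynomial in $D$ and $n$. See Section \ref{ssec:comments} for these statements. We do not know whether Theorem \ref{thm:main} holds in every characteristic greater than $d$.

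\paragraph{Main ideas.} We restrict $F$ to a random line through the origin, and look for the branches of this curve which lie on a common component of $F$. Assign a constant to each branch. When the line moves, these constants define a function on the hypersurface only if they agree on each component. We show that it suffices to check this up to order $O(\rho)$, because a function with a very small differential is constant along each connected exceptional fibre of a resolution. This gives a linear system with at most $N+1$ unknowns and $O(dN^2)$ equations, which is too large to write down. We compute $O(N)$ random combinations of its equations all at once, by solving one linear differential equation. A second differential equation certifies the result.

\paragraph{Related results.} In one variable, the test of \cite{PW19} was extended to complete discrete valuation rings in \cite{PW22}, and nearly linear factorisation is obtained in \cite{HL25}. It is noted in \cite{PW19} that the tower arithmetic of \cite{HL19} should give a deterministic cost $\delta^{1+o(1)}$. In several variables, there are irreducibility criteria for quasi-ordinary polynomials \cite{As12} and criteria based on Newton polyhedra \cite{RS17}. The closest work is that of Chistov \cite{Ch22}, who gives factorisation algorithms over multivariate power series rings in characteristic zero, with explicit complexity estimates. We know of no earlier quasi-linear bound for $n\ge2$.

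Our criterion is a local counterpart of the differential equations of Ruppert \cite{Ru86} and Gao \cite{Ga03}. Its use for recombining branches follows the global factorisation algorithms of Lecerf and Ch\`eze \cite{Le06,CL07}; see \cite{We17} for critical fibres. The reduction to a plane rests on a local Bertini theorem going back to Chow \cite{Ch58}, which we make effective by a rank argument in the style of Kaltofen \cite{Ka95}.

\paragraph{Organisation.} Section \ref{sec:crit} defines $\rho$ and proves the differential criterion. Section \ref{sec:line} turns it into a small linear system. Section \ref{sec:comp} describes the algorithm and proves Theorems \ref{thm:main} and \ref{thm:lower}. Section \ref{sec:det} proves Theorem \ref{thm:det}. Until Section \ref{ssec:comments}, the hypotheses of Theorem \ref{thm:main} are in force, $p$ is the characteristic of $\K$, and
\[
M=9N+1,\qquad e=d!.
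\]

\section{A differential irreducibility criterion}\label{sec:crit}

\subsection{Definitions}

\paragraph{The algebra of components.} Let $F=F_1\cdots F_s$ be the factorisation into monic irreducible polynomials of $\Kb[[\bx]][y]$. Each $F_i$ stays irreducible over any algebraically closed field $k\supset\Kb$. Indeed, $\mathrm{Aut}(k/\Kb)$ permutes the finitely many factors over $k$, so their coefficients have finite orbits and lie in $\Kb$.

The Galois group of $\Kb/\K$ acts on $\Cb_F=\Kb^s$, by permuting the factors and conjugating the entries. The invariants form an \'etale $\K$-algebra $C_F$ of dimension $s$. It is a field if and only if the action on the factors is transitive, that is, if and only if $F$ is irreducible. Our goal is to compute $C_F$. For $c\in\Cb_F$, we put
\[
A_c=\sum_{i=1}^s c_i\,\frac{F}{F_i}\,\partial_yF_i .
\]
Thus $A_c/F_y$ takes the value $c_i$ at every root of $F_i$.

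\paragraph{The exponent $\rho$.} Let $\alpha,\beta$ be two vectors of $n$ indeterminates and let $\Li$ be an algebraic closure of $\K(\alpha,\beta)$. The \emph{generic plane section} of $F$ is $F^*=F(\alpha x_1+\beta x_2,y)$. Its discriminant $\Delta^*$ has order $\delta$. Let $Y\to\Spec\Li[[x_1,x_2]]$ be obtained by blowing up the origin, and then blowing up the points where the reduced total transform of $\Delta^*$ does not have normal crossings, until none is left. For each exceptional curve $E$, extend its valuation $v_E$ to an algebraic closure of the fraction field. We denote the first exceptional curve by $E_1$.

\begin{dfn}\label{def:rho}
With $y_1,\ldots,y_d$ the roots of $F^*$, we put
\[
\rho=\max_{E,j}\frac{v_E(F^*_y(y_j))}{v_E(\m)},\qquad
\eta=\max_E\frac{v_E(\Delta^*)}{v_E(\m)} .
\]
For $n=1$, we use the same formulas with $F$ itself and the $x$-adic valuation.
\end{dfn}

The number $\eta$ depends on the discriminant only. Since $\Delta^*=\pm\prod_jF^*_y(y_j)$, we have $\delta/d\le\eta/d\le\rho\le\eta$. In particular $\delta\le dN$. Linear changes of the variables $\bx$ do not affect $\rho$.

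\begin{xmp}
For $y^2-x_1^2-x_2^k$ with $k\ge3$, we have $\eta=k$ and $\rho=k/2$. If $F$ is irreducible and quasi-ordinary, one blow-up suffices and all the $F_y(y_j)$ have the same order, so $\rho=\delta/d$ as in one variable.
\end{xmp}

We use the Abhyankar--Jung theorem in the following form \cite[XIII.5]{SGA1}. Let $k$ be algebraically closed of characteristic zero or greater than $d$. Consider a monic polynomial of degree $d$ over $k[[z_1,\ldots,z_m]]$ whose discriminant is a unit times a monomial in $z_1,\ldots,z_l$. Then it splits over $k[[z_1^{1/e},\ldots,z_l^{1/e},z_{l+1},\ldots,z_m]]$.

\begin{dfn}
Let $k\supset\K$ be a field and $\bt$ a list of variables, possibly empty. A monic $f\in k[[\bt,x]][y]$ of degree $d$ is \emph{regular} if its roots $y_j$ lie in $\overline k[[\bt,x^{1/e}]]$ and each $f_y(y_j)$ is a unit times $x^{\nu_j}$ with $\nu_j\le N$. A vector $a\in k^n$ is \emph{transversal} if the initial form of $\Delta$ does not vanish at $a$.
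\end{dfn}

\begin{lem}\label{lem:transv}
If $a$ is transversal, then $F(x(a+\bt),y)$ is regular, where $\bt=(t_1,\ldots,t_n)$. It stays regular when the $t_i$ are replaced by linear forms.
\end{lem}

\begin{proof}
The discriminant is $x^\delta$ times a unit. So the roots lie in the required ring, and the values of $F_y$ at the roots, which divide $x^\delta$, have the form $x^{\nu_j}$ times a unit. Let $\sum_k\chi_k(\bx)Z^k$ be the characteristic polynomial of $F_y$ modulo $F$. Its Newton polygon gives $\max_j\nu_j=\max_{k\ge1}(\delta-\ord\chi_k)/k$. The same formula gives $\max_jv_{E_1}(F^*_y(y_j))$, which is at most $\rho$. The last claim is clear.
\end{proof}

\subsection{Generic plane sections}

\begin{lem}\label{lem:bertini}
The polynomials $F_1^*,\ldots,F_s^*$ are irreducible in $\Li[[x_1,x_2]][y]$.
\end{lem}

\begin{proof}
We may assume that $F$ is irreducible over an algebraically closed field $k$. By induction on $n$, followed by a generic linear change of the last two variables left, it suffices to treat one generic hyperplane when $n\ge3$. So let $\ell=x_n-\sum_{i<n}b_ix_i$ with indeterminates $b_i$, and let $k'$ be an algebraic closure of $k(b)$. We must show that $F\bmod\ell$ is irreducible over $k'$.

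Let $\Delta_0$ be the square-free part of $\Delta$. We first claim that $\Delta_0\bmod\ell$ is square-free. Otherwise the ideal
\[
I=(\Delta_0,\ \ell,\ \partial_i\Delta_0+b_i\partial_n\Delta_0\ ;\ i<n)
\]
has height at most $2$ in $k'[[\bx]]$. By flatness, it then lies in a prime $\mathfrak q$ of $k[[\bx]][b]$ of height at most $2$. If $\partial_n\Delta_0\notin\mathfrak q$, then $\Delta_0$ and the $b_i+\partial_i\Delta_0/\partial_n\Delta_0$ form a regular sequence of length $n\ge3$ at $\mathfrak q$, which is impossible. So $\mathfrak q\cap k[[\bx]]$ contains $\Delta_0$ and all its partial derivatives, and has height at least $2$. Either this prime is $\m$, or its extension to $k[[\bx]][b]$ does not contain $\ell$. In both cases $\mathfrak q$ has height at least $3$. This proves the claim.

Let $B$ be the normalisation of $k'[[\bx]][y]/(F)$, a complete local domain of dimension $n$. As $\ell\nmid\Delta$, the irreducible components of $\Spec B/\ell B$ correspond to the factors of $F\bmod\ell$. By Grothendieck's connectedness theorem \cite[XIII.2.1]{SGA2}, this scheme cannot be disconnected by removing a closed subset of dimension less than $n-2$. So if there are several components, two of them meet at a prime $P$ of $B$ of height $2$, and $B_P/\ell B_P$ is not a domain. Let $\mathfrak p=P\cap k'[[\bx]]$.

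If $\Delta\notin\mathfrak p$, then $B$ is \'etale at $P$, and $B_P/\ell B_P$ is a regular ring. If $\Delta\in\mathfrak p$, the claim shows that $(\ell,\Delta_0)$ is a regular system of parameters at $\mathfrak p$. By Abhyankar's lemma \cite[XIII.5]{SGA1}, the strict henselisation of $B_P$ is obtained from that of $k'[[\bx]]_{\mathfrak p}$ by adjoining a root of $\Delta_0$. Again $B_P/\ell B_P$ is a regular ring. Both cases are contradictory.
\end{proof}

\subsection{The criterion}

Let $f$ be monic and separable in $y$, and let $\partial$ be a derivation of its ring of coefficients. For a polynomial $A$, we denote by $R_\partial(A)$ the remainder of
\[
f_y\,(f_y\,\partial A-A\,\partial f_y)-\partial f\,(f_yA_y-Af_{yy})
\]
in the division by $f$. At each root $y_j$ of $f$, we have
\begin{equation}\label{eq:R}
R_\partial(A)(y_j)=f_y(y_j)^3\,\partial\!\left(\frac{A(y_j)}{f_y(y_j)}\right).
\end{equation}
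The key result of this section is the following one. It concerns $f^*=F^*(x,tx,y)=F(x(\alpha+t\beta),y)$.

\begin{prop}\label{prop:key}
Let $A\in\Li[t,x,y]$ with $\deg_yA<d$ and $\deg_tA\le9N$. Suppose that, with respect to $f^*$, we have $R_\partial(A)\equiv0\bmod x^{4N+1}$ for $\partial=\partial_t$ and $\partial=x\partial_x$. Then there is $c\in\Li^s$ such that $A\equiv A_c(x(\alpha+t\beta),y)\bmod x^{N+1}$.
\end{prop}

\begin{proof}
Here $x=x_1$ and $t=x_2/x_1$. The line $x_1=0$ is not tangent to $\Delta^*$, so no centre of blow-up lies above the point $t=\infty$ of $E_1$. Hence $v_E(t)\ge0$ and $v_E(\m)=v_E(x)$ for every $E$. Moreover $v_E(\m)\le\delta$, since some branch of $\Delta^*$ passes through the centre of $E$, and this branch has multiplicity at least $v_E(\m)$.

Let $X$ be the normalisation of $Y$ in the total ring of fractions of $\Li[[x_1,x_2]][y]/(F^*)$. By Lemma \ref{lem:bertini}, it has $s$ components $X_1,\ldots,X_s$. We study the rational function $u=A/f^*_y$ on $X$.

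$\bullet$ \emph{Along one exceptional curve.} Let $W\subset X$ be an irreducible curve above an exceptional curve $E$, with normalised valuation $w$. In the completion $\Li(W)((\sigma))$, write $u=\sum_ju_j\sigma^j$. By definition of $\rho$, we have $w(f^*_y)\le Nw(x)$, hence $w(u)\ge-Nw(x)$. By \eqref{eq:R}, both $\partial_tu$ and $x\partial_xu$ have valuation at least $(N+1)w(x)$.

Let $\theta$ be either $\sigma\partial_\sigma$, or an $\Li$-derivation of $\Li(W)$ acting on the coefficients. Then $\theta t$ and $\theta x/x$ are integral, and
\[
\theta u=(\partial_tu)\,\theta t+(x\partial_xu)\,\frac{\theta x}{x}.
\]
So $w(\theta u)\ge(N+1)w(x)$. This means that $ju_j=0$ for $j<(N+1)w(x)$, and that $u_0$ has zero differential. Since $w(x)\le d\delta\le d^2N$, the indices involved satisfy $|j|<p$ when $p>0$. Therefore
\begin{equation}\label{eq:u0}
w(u-u_0)\ge(N+1)\,w(x).
\end{equation}
In particular, $u$ has no pole along any such $W$.

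Let $\Gamma\subset Y$ be the strict transform of the divisor of $x_1^{9N}\Delta^*$. As $x_1^{9N}\Delta^*u$ is integral over $\Li[[x_1,x_2]]$, the polar divisor of $u$ is bounded by the pull-back of $\Gamma$. So the function $u_0$ on $W$ has degree at most $d\,(\Gamma\cdot E)\le d(\delta+9N)$, which is less than $p$ when $p>0$. Having zero differential, it is a constant $c_W\in\Li$.

$\bullet$ \emph{From one curve to the next.} Suppose that two distinct curves $W,W'$ meet at a point $P$ above $q\in Y$. Choose coordinates $z_1,z_2$ at $q$ in which $\Delta^*$ is a unit times a monomial. By the Abhyankar--Jung theorem, the completed local ring of $X$ at $P$ lies between $\Li[[z_1,z_2]]$ and $\Li[[z_1^{1/e},z_2^{1/e}]]$. It thus has only one prime above $(z_1)$ and one above $(z_2)$. So $W$ and $W'$ lie above two distinct exceptional curves through $q$. Since the crossings are normal, $q\notin\Gamma$. As $X$ is normal, $u$ is defined at $P$, and $c_W=u(P)=c_{W'}$.

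$\bullet$ \emph{Conclusion.} The scheme $X_i$ is proper and birational over the normalisation of $\Li[[x_1,x_2]][y]/(F_i^*)$, which is a local ring. By Zariski's connectedness theorem, its exceptional fibre is connected. Hence $c_W$ takes a single value $c_i$ on $X_i$. Now apply \eqref{eq:u0} to the curves above $E_1$. If $y_j$ is a root of $f^*$ belonging to $F_i$, then $u(y_j)-c_i$ has $x$-valuation at least $N+1$. We conclude with Lagrange's formula $A=\sum_ju(y_j)\,f^*/(y-y_j)$.
\end{proof}

We deduce a criterion in $n$ variables, which will serve as a certificate.

\begin{cor}\label{cor:crit}
Let $A\in\Kb[\bx,y]$ have degree less than $d$ in $y$ and total degree at most $4N$ in $\bx$. Suppose that, with respect to $F$, we have $R_{\partial/\partial x_i}(A)\equiv0\bmod\m^{4N}$ for all $i$. Then $A\equiv A_c\bmod\m^{N+1}$ for some $c\in\Cb_F$.
\end{cor}

\begin{proof}
By the chain rule, $A(x(\alpha+t\beta),y)$ satisfies the hypotheses of Proposition \ref{prop:key}. This provides $c\in\Li^s$. Setting $t=0$ gives $A(x\alpha,y)\equiv A_c(x\alpha,y)\bmod x^{N+1}$. This linear system determines $c$, as one sees by evaluating at the roots of $F(x\alpha,y)$, which is regular by Lemma \ref{lem:transv}. So $c$ has entries in $\Kb(\alpha)$. The coefficients of the monomials $t^ix^i$ give the same system with $\beta$ in place of $\alpha$. So $c$ has entries in $\Kb(\alpha)\cap\Kb(\beta)=\Kb$. As $\alpha$ is generic, the congruence follows.
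\end{proof}

\section{From the criterion to a small linear system}\label{sec:line}

\subsection{Branches above a line}

Let $a,b\in\K^n$ with $a_1b_2\ne a_2b_1$. Take $a$, $b$ and the last $n-2$ canonical vectors as a new basis. In the new coordinates, and with $\bt=(t_2,\ldots,t_n)$, we put
\[
f_0=F(x,0,\ldots,0,y),\qquad f=F(x,tx,0,\ldots,0,y),\qquad \bff=F(x,t_2x,\ldots,t_nx,y).
\]
All three are regular if $a$ is transversal. Transversality is expensive to check, so the correctness of the algorithm will rely only on the regularity of $f_0$.

Assume that $f_0$ is regular. Its roots lift to roots $y_1,\ldots,y_d\in\Kb((x^{1/e}))[[t]]$ of $f$. Let $C$ be the algebra of elements of $\K((x))[y]/(f_0)$ which are algebraic over $\K$. We identify $\Cb=C\otimes\Kb$ with the set of vectors $(c_1,\ldots,c_d)\in\Kb^d$ which are constant on the roots of each branch of $f_0$ over $\Kb$. Since each root belongs to exactly one $F_i$, we have $\Cb_F\subset\Cb$ and $C_F=C\cap\Cb_F$.

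\begin{lem}\label{lem:r}
The dimension $r$ of $C$ is at most $\min(d,N+1)$.
\end{lem}

\begin{proof}
Let $\xi$ be a root of $f_0$ of largest valuation. Then $N\ge v_x(\partial_yf_0(\xi))\ge\sum v_x(\xi')$, where $\xi'$ runs over the other roots. Each of the $r-1$ branches not containing $\xi$ contributes a positive integer to this sum.
\end{proof}

\begin{lem}\label{lem:perturb}
Let $\varphi$ be regular, and let $\tilde\varphi$ be monic of degree $d$ with $\tilde\varphi\equiv\varphi\bmod x^M$. Then $\tilde\varphi$ is regular. Congruence modulo $x^{M-N}$ defines a bijection between the roots of $\varphi$ and those of $\tilde\varphi$, compatible with conjugation.
\end{lem}

\begin{proof}
Let $\xi$ be a root of $\varphi$, with $\varphi_y(\xi)$ a unit times $x^\nu$. As $M>2\nu$, Hensel's lemma gives a unique root $\tilde\xi\equiv\xi\bmod x^{M-N}$. A difference $\xi-\xi'$ of two roots divides $\varphi_y(\xi)$, so it is a unit times $x^\gamma$ with $\gamma\le N<M-N$. Hence $\tilde\xi-\tilde\xi'$ is also a unit times $x^\gamma$, and the lemma follows.
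\end{proof}

\subsection{Components from power sums}

For $c\in\Cb$, let $p_k(c)=\sum_jc_jy_j^k\in\Kb((x))[[t]]$. If $c\in\Cb_F$, this is a combination of power sums of the $F_i$, hence a power series in $x$ and $tx$. We shall test this property with a polynomial
\begin{equation}\label{eq:H}
H=\sum_{i=0}^{N}\ \sum_{l=0}^{4N}\ \sum_{k=0}^{d-1}H_{ilk}\,x^it^ly^k\in\K[t,x,y].
\end{equation}
Writing $[t^m]$ for the coefficient of $t^m$, we define
\[
\Phi_H(c)=[t^M]\sum_jc_jH(t,x,y_j)=\sum_{i,l,k}H_{ilk}\,x^i\,[t^{M-l}]\,p_k(c)\pmod{x^{5N+1}}.
\]
Since $M-l>5N$, the map $\Phi_H$ vanishes on $\Cb_F$. Let $\Sigma=\{1,\ldots,(10dN)^3\}\subset\K$.

\begin{prop}\label{prop:sketch}
Draw the entries of $a$, $b$ and $H$ independently and uniformly in $\Sigma$. With probability at least $1-203\,dN^3/|\Sigma|$, we have $a_1b_2\ne a_2b_1$, the vector $a$ is transversal, and $\ker\Phi_H=\Cb_F$.
\end{prop}

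\begin{proof}
We use the Schwartz--Zippel lemma throughout. The first two conditions fail with probability at most $(2+dN)/|\Sigma|$. Assume that they hold.

$\bullet$ \emph{The plane.} Let $\mathcal A$ be the space of polynomials of degrees at most $9N$, $4N$ and $d-1$ in $t$, $x$ and $y$. Its dimension is at most $50dN^2$. Let $R$ be the linear map $A\mapsto(R_{\partial_t}(A),R_{x\partial_x}(A))\bmod x^{4N+1}$ on $\mathcal A$, taken with respect to $f$. Let $\tau$ be the truncation modulo $x^{N+1}$. The entries of $R$ are polynomials of degree at most $4N$ in $(a,b)$. So $R$ has its generic rank, except with probability at most $200dN^3/|\Sigma|$. Assume that it does.

For generic $(a,b)$, Proposition \ref{prop:key} says that $\dim\tau(\ker R)\le s$. This dimension equals $\rank(R,\tau)-\rank R$, and $\rank(R,\tau)$ cannot increase under specialisation. So $\dim\tau(\ker R)\le s$ holds for our $(a,b)$ too.

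$\bullet$ \emph{The full system.} Let $V$ be the space of those $c\in\Cb$ such that
\[
[t^m]\,p_k(c)\equiv0\bmod x^{4N+1}\qquad\text{for all }k<d\text{ and }5N<m\le M.
\]
It contains $\Cb_F$, and we claim that $V=\Cb_F$.

Let $c\in V$ and $A=\sum_jc_jf/(y-y_j)$. By \eqref{eq:R}, $R_\partial(A)=0$ for both derivations. Also, $A$ is the polynomial part of $f\sum_{k<d}p_k(c)y^{-k-1}$. In this formula, keep only the terms of $p_k(c)$ of degree at most $5N$ in $t$, and reduce the result modulo $x^{4N+1}$. We obtain a polynomial $\tilde A\equiv A\bmod(t^{M+1},x^{4N+1})$.

The coefficient of $x^i$ in $f$ has degree at most $i$ in $t$. So the coefficient of $x^i$ in $\tilde A$ and in $R_\partial(\tilde A)$ has degree at most $i+5N$ in $t$. Hence $\tilde A\in\mathcal A$, and $R(\tilde A)$ has degree at most $9N<M$ in $t$. As $R(\tilde A)\equiv R(A)=0\bmod t^M$, we get $R(\tilde A)=0$.

The linear map $c\mapsto\tau(\tilde A)$ is injective. Indeed, at $t=0$, the value $A(y_j)=c_jf_y(y_j)$ has valuation at most $N$ when $c_j\ne0$. So $\dim V\le s$, which proves the claim.

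$\bullet$ \emph{The compression.} Let $c\in\Cb\setminus\Cb_F$. By the claim, some $[t^{M-l}]p_k(c)$ with $l\le4N$ and $k<d$ has valuation at most $4N$. Its products by $1,x,\ldots,x^N$ are linearly independent modulo $x^{5N+1}$. So the condition $\Phi_H(c)=0$ has codimension at least $N+1$ in the space of all $H$. The projective space of $\Cb/\Cb_F$ has dimension less than $N$ by Lemma \ref{lem:r}. A dimension count shows that $\Phi_H$ is injective on $\Cb/\Cb_F$ for a general $H$. This is witnessed by a minor of degree $r-s\le N$ in $H$, which vanishes with probability at most $N/|\Sigma|$.

The four failure probabilities add up to at most $203\,dN^3/|\Sigma|$.
\end{proof}

\section{Complexity. Proof of Theorem \ref{thm:main}}\label{sec:comp}

\subsection{Complexity model}

We work in the algebraic RAM model. An arithmetic operation or zero test in $\K$, a random draw in $\Sigma$, and the reading of one coefficient of $F$ each have unit cost. The notation $\Ot$ omits logarithmic factors, and constants may depend on $n$ in Theorems \ref{thm:main} and \ref{thm:lower}. We use fast polynomial arithmetic and Kronecker substitution as in \cite{GG13}. For instance, a linear change of variables in $F\bmod\m^M$ reduces to Taylor shifts and costs $\Ot(dN^n)$.

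\subsection{Main subroutines}

For $\varphi\in\{f_0,f,\bff\}$, we put $\tilde\varphi=(\varphi\bmod x^M)+x^M$. We write $g=\tilde f_0$ and denote its roots by $\xi_1,\ldots,\xi_d$. By Lemma \ref{lem:perturb}, $f_0$ is regular if and only if $g$ is. In that case $\xi_j\equiv y_j|_{t=0}\bmod x^{M-N}$ for a suitable numbering, and $f_0$ and $g$ define the same algebra $C$.

\paragraph{Computing along the line.}

\begin{prop}\label{prop:line}
With an expected $\Ot(dN^2)$ operations, we can decide whether $g$ is regular and, if so, compute $C$ as a product of algebras $\K[Z]/(Q_i)$. Each of the following tasks then costs $\Ot(dN^2)$, with results given modulo $x^{O(N)}$.
\begin{enumerate}
\item Given $h\in x^{-2N}\K[x,y]$ with $\deg_yh<d$ and $\deg_xh=O(N)$, compute the matrix of the map $c\mapsto\sum_jc_jh(\xi_j)$ on $C$.
\item Given $c\in C$ and $\kappa\in\{0,1\}$, compute the polynomial of $\K((x))[y]$ of degree less than $d$ which takes the value $c_j\,g_y(\xi_j)^{-\kappa}$ at each $\xi_j$.
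\end{enumerate}
\end{prop}

\begin{proof}
The degree $d$ may be much larger than $N$, so we view $g$ as a monic polynomial of degree $M$ in $x$. The resultant $\Res_x(g,g_x)$ has degree at most $2dM$ and costs $\Ot(dM^2)$. If it is zero, $g$ is not regular.

Otherwise we apply \cite[Theorem 1]{PW21}. For a separable primitive polynomial of degree $M$, in characteristic zero or greater than $M$, it computes the singular parts of the rational Puiseux expansions above $0$. The expected cost is $\Ot(M\delta')$, where $\delta'$ is the valuation of the resultant. It uses dynamic evaluation, so the coefficients lie in products of fields and no factorisation is needed. Here $\delta'\le2dM$, so the cost is $\Ot(dN^2)$.

We keep the expansions centred at the origin, and write them as
\[
y=\gamma_i\sigma^{m_i},\qquad x=X_i(\sigma),\qquad\text{over }\Ai_i=\K[Z]/(Q_i).
\]
Whenever a leading coefficient turns out to be a zero divisor, we split $Q_i$ with a gcd. This happens fewer than $M$ times, at a cost $\Ot(dN)$ each. We have $C=\prod_i\Ai_i$. Let $e_i$ and $o_i$ be the orders of $x$ and $g_x$ along the $i$-th expansion. Then
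\[
\sum_ie_i\dim\Ai_i=d,\qquad\sum_io_i\dim\Ai_i\le2dM.
\]
So series over the $\Ai_i$ with precision $O(e_iN+o_i)$ have total size $O(dN)$. Horner's rule in $x$ evaluates a polynomial of degree $O(N)$ in $x$ along the expansions with $O(N)$ products of such series. Newton iteration \cite{KT78} therefore extends the singular parts to this precision in $\Ot(dN^2)$ operations. Since $g_x\,dx=-g_y\,dy$, the order of $g_y$ is $o_i+e_i-m_i$. So $g$ is regular if and only if $o_i+e_i-m_i\le Ne_i$ for all $i$.

For both tasks, we use the trace formula for residues: for $\varphi\in\K((x))[y]/(g)$,
\[
[x^m]\sum_j\varphi(\xi_j)=\sum_i\Tr_{\Ai_i/\K}\Res_{\sigma=0}\big(\varphi\,X_i^{-m-1}\,dX_i\big).
\]
For the first task, we expand $h$ by Horner's rule and compute the residues for $O(N)$ values of $m$, with $O(1)$ products each. The factor $c$ is constant on each expansion, so this gives the matrix.

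For the second task, the required polynomial is the polynomial part of
\[
g\sum_{k<d}y^{-k-1}\sum_jc_j\,\xi_j^k\,g_y(\xi_j)^{-\kappa-1}.
\]
For each of $O(N)$ values of $m$, we expand $c\,g_y^{-\kappa-1}X_i^{-m-1}X_i'$. As $y^k=\gamma_i^k\sigma^{km_i}$, the residues for all $k<d$ are read on its coefficients. Taking the traces costs $\Ot(Ndr)\subset\Ot(dN^2)$.
\end{proof}

\paragraph{Moving the line.} Assume that $g$ is regular. Let $\theta$ be the Euler operator, that is $t\partial_t$ for $f$ and $\sum_it_i\partial_{t_i}$ for $\bff$. Consider the three equations
\begin{align}
f_yU+fB&\equiv1&&\bmod(t^{M+1},x^{7N+1}),\label{eq:I}\\
f_y\,(\theta G-MG+t^Mh)-\theta f\,G_y+fB&\equiv f_yH&&\bmod(t^{M+1},x^{7N+1}),\label{eq:II}\\
\bff_y\,\theta G-\theta\bff\,G_y+\bff B&\equiv0&&\bmod((\bt)^{4N+1},x^{7N+1}).\label{eq:III}
\end{align}
Each equation has its own unknowns, among $U,G,B,h$. They are polynomials of degree less than $d$ in $y$, whose exponents in $x$ lie between $-2N$ and $7N$. A congruence modulo $x^{7N+1}$ means that only exponents greater than $7N$ remain in the difference.

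In \eqref{eq:II}, $H$ is given by \eqref{eq:H}, $\deg_tG<M$, and $h$ does not depend on $t$. This equation is a Hermite reduction of $H\,dt/t^{M+1}$. In \eqref{eq:III}, an element $c\in C$ is given, and $G|_{\bt=0}$ is prescribed: it is the truncation modulo $x^{7N+1}$ of the polynomial with values $c_j$ at the $\xi_j$.

\begin{prop}\label{prop:solve}
There is a procedure which either solves these equations or aborts. It costs $\Ot(dN^2)$ for \eqref{eq:I} and \eqref{eq:II}, and $\Ot(dN^n)$ for \eqref{eq:III}. It does not abort if $a$ is transversal.
\end{prop}

\begin{proof}
Since $M-2N=7N+1$, we may replace $f$ and $\bff$ by $\tilde f$ and $\tilde\bff$. We proceed by increasing degree in $t$ or $\bt$. The coefficient of each monomial gives an equation
\[
\lambda\,g_yZ_1+gZ_2=\Xi .
\]
Here $Z_1,Z_2$ are the new unknown coefficients, $\lambda$ is a nonzero integer with $|\lambda|\le M$, and $\Xi$ has degree at most $2d-2$ in $y$ and depends only on terms of lower degree. This equation has a unique solution over $\K((x))$. We compute it modulo $x^{7N+1}$ in $\Ot(dN)$ operations, using the inverse of $g_y$ modulo $g$. That inverse has a pole of order at most $2N$ and is provided by Proposition \ref{prop:line}. We abort if the solution has a pole of order greater than $2N$.

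The right-hand sides $\Xi$ are obtained by divide and conquer, as in relaxed multiplication \cite{Ho02}. We solve for the lower half of a range of degrees, subtract its contribution to the upper half with $O(1)$ polynomial products, and solve for the upper half. With $m$ variables $t_i$, graded by total degree, a range of length $l$ involves products of size $O(l\,N^{m-1}\cdot dN)$. Each level of the recursion thus costs $\Ot(dN^{m+1})$. We have $m=1$ or $m=n-1$, which gives the stated bounds.

Suppose that $a$ is transversal. Then $\tilde f$ and $\tilde\bff$ are regular by Lemmas \ref{lem:transv} and \ref{lem:perturb}; let $\tilde y_j$ denote their roots. Consider the partial solution up to degree $k$, including the new coefficients before truncation. It satisfies the equation up to degree $k$. Evaluate this equation at $\tilde y_j$ and divide by the value of the $y$-derivative, which is a unit times $x^{\nu_j}$. Up to degree $k$ and modulo $x^{6N+1}$, we obtain respectively
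\begin{equation}\label{eq:values}
U(\tilde y_j)\equiv\frac1{\tilde f_y(\tilde y_j)},\qquad
(\theta-M)\big(G(\tilde y_j)\big)+t^Mh(\xi_j)\equiv H(\tilde y_j),\qquad
\theta\big(G(\tilde y_j)\big)\equiv0 .
\end{equation}
So, up to degree $k$, the values of $U$ have poles of order at most $N$, and the values of $G$ and $h$ have no pole. By Lagrange interpolation, $U$, $G$ and $h$ have poles of order at most $2N$. So has $B$, which is a quotient by a monic polynomial. Hence the procedure does not abort.
\end{proof}

\begin{lem}\label{lem:S}
Suppose that \eqref{eq:I} and \eqref{eq:II} have been solved, and put
\[
S=\Big\{c\in C:\ \sum_jc_jh(\xi_j)\equiv0\bmod x^{5N+1}\Big\}.
\]
Then $C_F\subset S$. If $a$ is transversal, then $S=C\cap\ker\Phi_H$.
\end{lem}

\begin{proof}
By \eqref{eq:I}, $f_y$ has an inverse modulo $(f,t^{M+1})$ whose pole in $x$ has order at most $2N$. Multiply \eqref{eq:II} by this inverse and evaluate at $y_j$. We get a polynomial $\Theta\in\K[[x]][t,y]$, independent of $j$, such that
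\[
(\theta-M)\big(G(y_j)\big)+t^Mh(y_j|_{t=0})\equiv H(y_j)+x^{5N+1}\Theta(y_j)\bmod t^{M+1}.
\]
The operator $\theta-M$ kills the coefficient of $t^M$. Also $h(y_j|_{t=0})\equiv h(\xi_j)\bmod x^{M-3N}$. Therefore $\sum_jc_jh(\xi_j)\equiv\Phi_H(c)\bmod x^{5N+1}$, provided that $\sum_jc_j\Theta(y_j)$ has no pole in $x$. This holds for $c\in C_F$, because the power sums $p_k(c)$ have no pole. It holds for every $c$ if $a$ is transversal, because the roots $y_j$ have no pole.
\end{proof}

\subsection{The main algorithm}

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Algorithm} \texttt{IrreducibleGerm}$(F,N)$
\begin{enumerate}
\item Draw $a$, $b$ and $H$. Restart if $a_1b_2=a_2b_1$. Otherwise change coordinates.
\item Restart if $g$ is not regular. Otherwise compute $C$.
\item Solve \eqref{eq:I} and \eqref{eq:II}. Restart if this aborts.
\item Compute a basis of the space $S$ of Lemma \ref{lem:S}.
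\item Draw $c\in S$ with coordinates in $\Sigma$, and compute its minimal polynomial $Q$ over $\K$. Restart unless $\K[c]=S$.
\item Solve \eqref{eq:III} for $c$. Restart if this aborts. In the remainder of $\tilde\bff_yG$ modulo $\tilde\bff$, keep the monomials $x^i\bt^\mu y^k$ with $|\mu|\le i\le4N$. Substitute $x=x_1$ and $t_i=x_i/x_1$ to get $A\in\K[\bx,y]$. Restart unless $R_{\partial/\partial x_i}(A)\equiv0\bmod\m^{4N}$ for all $i$.
\item Return \texttt{True} if $Q$ is irreducible over $\K$, and \texttt{False} otherwise.
\end{enumerate}
\end{minipage}}
\end{center}

\paragraph{Proof of Theorem \ref{thm:main}.}
\emph{Correctness.} Suppose that step 7 is reached. The choice of $G|_{\bt=0}$ and Lagrange's formula give
\[
A(x,0,\ldots,0,y)\equiv\sum_jc_j\frac{g}{y-\xi_j}\bmod x^{N+1}.
\]
By Corollary \ref{cor:crit}, $A\equiv A_{c'}\bmod\m^{N+1}$ for some $c'\in\Cb_F$. Evaluate both congruences at the roots of $f_0$, which is regular. This gives $c=c'$, so $c\in C_F$. With Lemma \ref{lem:S}, we get $\K[c]\subset C_F\subset S=\K[c]$. Hence $C_F\simeq\K[Z]/(Q)$. The answer is correct, and $\deg Q=s\le d$.

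\emph{Number of trials.} Suppose that the conclusions of Proposition \ref{prop:sketch} hold. Then steps 1 to 3 succeed, and $S=C_F$ by Lemma \ref{lem:S}. The element $c$ generates $C_F$ unless two of its $s$ entries coincide, which has probability at most $N^2/|\Sigma|$. In step 6, the last congruence of \eqref{eq:values} gives $G(\tilde y_j)\equiv c_j\bmod((\bt)^{4N+1},x^{6N+1})$. By Lagrange's formula, $A$ is then the truncation of $A_c$ modulo $\m^{4N+1}$, so it passes the test by \eqref{eq:R}. A trial therefore fails with probability at most $204\,dN^3/|\Sigma|<1/4$.

\emph{Cost of a trial.} Steps 1 and 6 cost $\Ot(dN^n)$. Steps 2 and 3, and the matrix needed in step 4, cost $\Ot(dN^2)$ by Propositions \ref{prop:line} and \ref{prop:solve}. The linear algebra in steps 4 and 5 costs $O(Nr^2)$, which is $O(dN^2)$ by Lemma \ref{lem:r}. Only $F\bmod\m^M$ is used, and step 7 is executed once. \hfill$\square$

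\subsection{Further comments}\label{ssec:comments}

\paragraph{Optimality. Proof of Theorem \ref{thm:lower}.} Let $\ell=x_1+\cdots+x_n$. The polynomial $F_0=y^d-\ell^2$ is reducible, and its exponent $\rho$ is less than $2$. Consider
\[
F=F_0+\bx^\mu y^j,\qquad0\le j\le d/2,\qquad3\le m:=|\mu|\le N/2.
\]
We show that each of these $\Omega(dN^n)$ polynomials is irreducible and has $\rho\le N$.

On the generic plane, take coordinates $(\ell,z)$. The monomial $\bx^\mu$ becomes a form $B(\ell,z)$ of degree $m$ with $B(0,z)\ne0$. Put $\lambda=md/(2(d-j))$, so that $1<\lambda\le m$. Give $z$, $\ell$ and $y$ the weights $1$, $\lambda$ and $2\lambda/d$. The initial form of $F^*$ is $y^d+B(0,z)y^j-\ell^2$. It is irreducible, because $y^j(y^{d-j}+B(0,z))$ is not a square. So $F$ is irreducible.

At a root of $F^*$, we have
\[
yF^*_y=d\ell^2-(d-j)By^j,\qquad y^d=\ell^2-By^j .
\]
If $yF^*_y=0$ and $\ell\ne0$, eliminating $y$ gives $B^d=\gamma\,\ell^{2(d-j)}$ for a nonzero constant $\gamma$. So $\Delta^*$ is supported on the curve $\ell\,(B^d-\gamma\,\ell^{2(d-j)})=0$. This curve is nondegenerate for its Newton polygon, which has a single edge. It is resolved by toric blow-ups, whose valuations $w$ are monomial with $w(z)=1$ and $1\le w(\ell)\le\lceil\lambda\rceil\le m$.

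Suppose that $w(yF^*_y)>2w(\ell)$ at some root. The same elimination shows that $B^d/\ell^{2(d-j)}$ has valuation zero and constant residue. The first property forces $w(\ell)=\lambda$, and then the residue is not constant. Hence $w(F^*_y)\le2w(\ell)\le2m$, and $\rho\le N$.

Each $F$ differs from $F_0$ in one coefficient and requires the opposite answer. So, on input $F_0$, the algorithm reads this coefficient with probability at least $1/3$. Summing over all $(\mu,j)$ proves the theorem. \hfill$\square$

\paragraph{When no bound is known.} Assume from now on that $p=0$. Letting $N$ grow in the previous proof shows that no algorithm can recognise $F_0$ as reducible without further information. Irreducibility can still be certified.

Omit step 6. The inclusion $C_F\subset S$ of Lemma \ref{lem:S} does not use the hypothesis $N\ge\rho$, nor does the cost of a trial. If $S=\K[c]$ is a field, so is its subalgebra $C_F$. So the answer \texttt{True} is correct for every $N$. If $F$ is irreducible and $N\ge\rho$, one trial returns \texttt{True} with probability at least $3/4$. Run $n$ trials for each of $N=1,2,4,\ldots$ until one returns \texttt{True}. This process never stops on a reducible input. On an irreducible one, it stops after an expected $\Ot(d\rho^n)$ operations and $O(\log(2+\rho))$ univariate tests.

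\paragraph{Polynomial inputs.} Here an a priori bound is available.

\begin{lem}\label{lem:eta}
If $\Delta$ divides a nonzero polynomial of degree $m$, then $\rho\le\eta\le m^2$.
\end{lem}

\begin{proof}
Write the generic plane section of this polynomial as $\prod_lP_l^{n_l}$ with $P_l$ irreducible. Fix $E$, and let $q_1,q_2,\ldots$ be the chain of infinitely near points leading to $E$. Let $\mu_{il}$ be the multiplicity of the strict transform of $P_l$ at $q_i$, and put $\mu_i=\sum_l\mu_{il}$. Noether's formula gives $v_E(\Delta^*)/v_E(\m)\le\sum_{i,l}n_l\mu_{il}$.

By B\'ezout's theorem and the genus formula, $\sum_i\mu_{il}(\mu_i-1)\le(m-1)\deg P_l$. So the points with $\mu_i\ge2$ contribute at most $m(m-1)$. The points with $\mu_i=1$ come last and lie on a single smooth branch, say of $P_l$. If the origin is such a point, it is the only one. Otherwise, their number is at most the intersection number of this branch with the reduced exceptional divisor at the first of them, which is at most $\deg P_l$. So they contribute at most $m$.
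\end{proof}

\begin{cor}
Let $n\ge2$ be arbitrary and $p=0$. Let $P\in\K[\bx,y]$ be square-free of total degree $D$, with $P(0)=0$. Its irreducibility in $\K[[\bx,y]]$ can be tested with $(D+1)^3$ evaluations of $P$, $\Ot(nD^3+D^9)$ further operations, and one univariate irreducibility test. The answer \texttt{True} is always correct, and it is returned with probability at least $1/2$ when $P$ is irreducible.
\end{cor}

\begin{proof}
After a random substitution $x_i\mapsto x_i+\lambda_iy$, the coefficient of $y^D$ in $P$ is nonzero with probability at least $3/4$. Let $F$ be the Weierstrass factor of $P$; we may assume $\deg F\ge2$. Its discriminant divides that of $P$, so we may take $N=D^4$ by Lemma \ref{lem:eta}.

Run one trial without step 6, and return \texttt{False} in case of any failure. This uses only the restriction of $F$ to the plane spanned by $a$ and $b$. The restriction of $P$ is a polynomial in three variables, which we obtain by interpolation. Hensel lifting extracts its Weierstrass factor modulo $\m^M$ in $\Ot(DN^2)$ operations. Steps 2 to 5 cost $\Ot(DN^2)$ as well.
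\end{proof}

If $P$ is given in dense form and $n$ is fixed, a linear change of variables replaces the interpolation. The cost is then $\Ot(D^{n+1}+D^9)$, which is quasi-linear in the size of $P$ for $n\ge8$.

\section{A deterministic test in one variable}\label{sec:det}

The algorithm of \cite{PW19} is randomised only because it computes primitive elements in a tower of \'etale algebras. For an irreducibility test, we are allowed to give up as soon as one of these algebras is not a field. This leaves linearly many candidates to try, instead of quadratically many. We try them all at once with the classical trace formulas for univariate representations \cite{Ro99}.

\begin{lem}\label{lem:prim}
Let $\Ai=\K[T,Z]/(Q(T),P(T,Z))$ be \'etale of dimension $m$, with $Q$ monic in $T$ and $P$ monic in $Z$. Assume $p=0$ or $p>m$. With $\Ot(m^2)$ deterministic operations, we can either prove that $\Ai$ is not a field, or compute an isomorphism $\Ai\simeq\K[W]/(\chi)$. Applying this isomorphism to an element costs $\Ot(m^2)$.
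\end{lem}

\begin{proof}
The traces $s_i$ of $Z^i$ over $\K[T]/(Q)$, for $i\le m$, are given by one power series division over this ring. For each $i$, the traces $\Tr_{\Ai/\K}(Z^iT^j)$ with $j\le m$ are the coefficients of the expansion at infinity of $(s_iQ'\bmod Q)/Q$. The whole table costs $\Ot(m^2)$.

It gives the power sums $\Tr((Z+\lambda T)^k)$, for $k\le m$, as polynomials in $\lambda$. Evaluate them at $\lambda=0,\ldots,m-1$ by multipoint evaluation. For each $\lambda$, recover the characteristic polynomial $\chi_\lambda$ of $Z+\lambda T$ by a power series exponential, and test whether it is square-free. All this costs $\Ot(m^2)$.

Suppose that $\Ai$ is a field, and fix an embedding in $\Kb$. If $Z+\lambda T$ is not primitive, one of the $m-1$ other embeddings agrees with the fixed one on $Z+\lambda T$. Each of them does so for at most one $\lambda$. So some $\chi_\lambda$ is square-free. If none is, we have proved that $\Ai$ is not a field.

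Otherwise, let $\chi=\chi_\lambda$ be square-free and $W=Z+\lambda T$. The table gives the traces $\Tr(TW^k)$ for $k<m$ in $O(m^2)$ operations. Then $T\chi'(W)$ equals the polynomial part of $\chi(W)\sum_{k<m}\Tr(TW^k)W^{-k-1}$. This expresses $T$, and hence $Z$, as polynomials in $W$. An element of $\Ai$ is converted by Horner's rule, with $O(m)$ products modulo $\chi$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:det}.} We use the following facts about algorithm \texttt{Quasi-Irreducible}, established in \cite[Sections 4 and 5]{PW19}.
\begin{itemize}
\item It builds a tower of at most $\log_2d$ \'etale algebras $\K_k$, whose dimensions $f_k\le d$ satisfy $(d-1)f_k\le\delta$.
\item The polynomial $F$ is irreducible if and only if the algorithm does not reject it and the last algebra is a field.
\item At each level, it computes one primitive representation of $\K_k$ and converts $O(\log d)$ elements to it.
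\item All its other steps are deterministic and cost $\Ot(\delta)$.
\end{itemize}
Compute the primitive representations with Lemma \ref{lem:prim}, and return \texttt{False} if some $\K_k$ is proved not to be a field. This is correct, since $\K_k$ is a subalgebra of the last algebra. The new steps cost $\Ot(f_k^2)\subset\Ot(\delta)$ at each level. One univariate irreducibility test decides whether the last algebra is a field. \hfill$\square$

\end{document}
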